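\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\ip}[2]{\langle #1\vert #2\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CF}{\mathrm{CF}}
\renewcommand{\epsilon}{\varepsilon}
\newenvironment{result}[1]{\begin{quote}\textbf{(#1)}\ \itshape}{\end{quote}}

\title{Leggett--Garg Experiments, Hidden Influences and Generic Contextuality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we ask when Leggett--Garg experiments remain contextual, in the sense of Dzhafarov and Kujala, after signalling in time has been allowed for. We first construct a deterministic pilot-wave model which shows that, for a SQUID oscillating with full visibility, all two-time experiments taken together are non-contextual. We then prove that for an arbitrary state the supremum of their contextual fraction is exactly one minus the visibility. The non-contextual case turns out to be exceptional: in every finite dimension and for almost every Hamiltonian, {\em every\/} state violates the signalling-corrected Leggett--Garg inequality at suitable times. Finally, if runs of four measurements are allowed, the states that exhibit contextuality are precisely those that can violate the original inequality.
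\end{abstract}

\section{Introduction}\label{intro}
Bacciagaluppi (2015) makes two points about the argument of Leggett and Garg (1985) against macroscopic realism. The first is that Bell's (1986) stochastic pilot-wave theory gives the flux in a SQUID a definite value at all times, which measurements reveal faithfully but invasively. The second concerns the inequality of Dzhafarov and Kujala (2014), which discounts the observable influence of earlier measurements on later results. For three times spaced so as to violate the original inequality maximally, he finds that the corrected inequality holds for the pure oscillating state and fails for the maximally mixed one.

The general theory has since developed considerably. There are a criterion of contextuality for cycles of any length (Kujala, Dzhafarov and Larsson 2015, Kujala and Dzhafarov 2016), a definition for arbitrary systems of binary variables (Dzhafarov and Kujala 2017), and a corresponding contextual fraction (Abramsky, Barbosa and Mansfield 2017, Dzhafarov 2019). Jones (2019) has shown that contextuality in this sense means that every causal model contains {\em hidden influences}, which act in opposite directions for different hidden states. On the quantum side, Emary (2017) has shown that a signalling-corrected inequality cannot be violated if the first measurement is identified with the preparation of a definite value. To our knowledge, however, it has not been determined which states and dynamics give rise to contextuality, or to how much, even for two levels.

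After fixing the framework in Section~\ref{systems}, we shall construct in Section~\ref{pilot} a pilot-wave model of the oscillating SQUID that has no hidden influences in any two-time experiment. Bacciagaluppi's verdict of non-contextuality thereby extends from three specially spaced times to all pairs of times at once. We also show that the free dynamics of such a model is unique, and is not Bell's.

Section~\ref{visibility} treats all the other states. If the mean flux oscillates with amplitude $r$, the supremum of the contextual fraction over all families of two-time experiments is $1-r$. Three times suffice to detect contextuality whenever $r<1$, and we find their optimum exactly.

Section~\ref{generic} turns to arbitrary finite-dimensional systems. For almost every Hamiltonian, including that of any biased two-level well, every state violates the corrected three-time inequality. Section~\ref{longer} deals with longer runs of measurements, about which Bacciagaluppi leaves a question open, and gives a complete classification for every Hamiltonian. Our final Section~\ref{analogy} draws a comparison with non-locality.

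\section{Leggett--Garg systems}\label{systems}
Take a Hilbert space of finite dimension $d$, a time-independent Hamiltonian $H$ (with $\hbar=1$), and an observable $Q=P_+-P_-$, where $P_\pm$ are complementary non-zero projections. We write $\rho(t)$ for the freely evolved state at $t\geq0$. Measurements of $Q$ are ideal, i.e.\ they follow the L\"uders rule.

A {\em context\/} is a finite set $c$ of times at which $Q$ is measured in one run, and $Q^c_t$ is the result at $t\in c$. A {\em system\/} is a finite family of contexts. We call it {\em pairwise\/} if no context has more than two times. The usual Leggett--Garg test, with three times measured in pairs, will be called a {\em triangle}.

Let $p(t):=\Tr[P_+\rho(t)]$. In the context $\{s,t\}$ with $s<t$, the probability of obtaining first $\pm1$ and then $\mp1$ is
\be
 f_\pm(s,t):=\Tr\big[P_\mp e^{-iH(t-s)}P_\pm\rho(s)P_\pm e^{iH(t-s)}\big] \ .
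 \label{fpm}
\ee
The two results thus differ with probability $f:=f_++f_-$, and the second is $+1$ with probability
\be
 p_s(t):=p(s)-f_+(s,t)+f_-(s,t) \ .
 \label{ps}
\ee
There is signalling in time when $p_s(t)\neq p(t)$ (Kofler and Brukner 2013).

A system is {\em non-contextual\/} if all its variables $Q^c_t$ can be given one joint distribution that is correct on each context and satisfies
\be
 \Pr(Q^c_t\neq Q^{c'}_t)=\big|\Pr(Q^c_t=1)-\Pr(Q^{c'}_t=1)\big|
 \label{maximal}
\ee
whenever $t\in c\cap c'$ (Dzhafarov and Kujala 2017). The right-hand side is the least value that the left-hand side could have. Equivalently, for each $t$ the events $\{Q^c_t=1\}$ must be {\em nested}: of any two, one contains the other up to a null set. Nested events with given probabilities have a unique joint distribution, called the multimaximal coupling at $t$.

More generally, call a non-negative measure $\mu$ on the assignments of values to all the $Q^c_t$ {\em admissible\/} if (a) its marginal on each context is bounded above by the quantum distribution, and (b) its marginal at each time is bounded above by the multimaximal coupling. The {\em contextual fraction\/} $\CF$ is one minus the largest total mass of an admissible measure (Dzhafarov 2019). It vanishes if and only if the system is non-contextual. Since admissible measures restrict to admissible measures on subsystems, adding contexts cannot lower it.

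Our lower bounds on $\CF$ rest on the usual chaining argument. Take times $t_1<\dots<t_n$ with $n\geq3$, and the contexts $\{t_k,t_{k+1}\}$ and $\{t_1,t_n\}$. The $2n$ variables form a loop, in which neighbours share alternately a context and a time. In any assignment, either the two results in $\{t_1,t_n\}$ agree, or some other pair of neighbours disagree. Bounding the $\mu$-measure of each of these events by (a) or (b) and summing, we obtain
\be
 \CF\geq f(t_1,t_n)-\sum_{k=1}^{n-1}f(t_k,t_{k+1})-\Delta_0 \ ,
 \label{chain}
\ee
where
\be
 \Delta_0:=\sum_{k=1}^{n-2}\big|p_{t_k}(t_{k+1})-p(t_{k+1})\big|+\big|p_{t_{n-1}}(t_n)-p_{t_1}(t_n)\big| \ .
 \label{Delta}
\ee
For $n=3$, the condition $f(t_1,t_3)\leq f(t_1,t_2)+f(t_2,t_3)$ is one of the original Leggett--Garg inequalities, and $\Delta_0$ is Dzhafarov and Kujala's correction to it. For triangles the exact value is also known (Dzhafarov, Kujala and Cervantes 2020, Cervantes 2023). With $C_{ij}:=1-2f(t_i,t_j)$, it is
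\be
 \CF=\max\big\{0,\tfrac12(S-1)-\Delta_0\big\} \ ,\qquad
 S:=\max_{a,b=\pm1}(aC_{12}+bC_{23}-abC_{13}) \ .
 \label{exact}
\ee

In the next two sections we consider the idealised symmetric SQUID. Here $P_\pm$ project onto $\ket{\psi_R}$ and $\ket{\psi_L}$, and with suitable units and phases $H=\ket{\psi_R}\bra{\psi_L}+\ket{\psi_L}\bra{\psi_R}$. The motion is periodic, so we may choose the origin of time such that
\be
 \langle Q(t)\rangle=r\cos 2t \ ,\qquad 0\leq r\leq1 \ .
\ee
We call $r$ the {\em visibility}. It is twice the modulus of the off-diagonal element of $\rho$ in the energy basis. Bacciagaluppi's pure states, $\cos t\,\ket{\psi_R}-i\sin t\,\ket{\psi_L}$, are exactly those with $r=1$.

Each measurement leaves the SQUID in $\ket{\psi_R}$ or $\ket{\psi_L}$. The results in any context therefore form a Markov chain, with initial mean $r\cos2t_1$ and with probability $\sin^2(t_{k+1}-t_k)$ of changing sign at the $k$-th step. In particular,
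\be
 f(s,t)=\sin^2(t-s) \ ,\qquad p_s(t)-p(t)=\tfrac r2\sin 2s\,\sin 2(t-s) \ .
 \label{squid}
\ee

\section{Pilot waves and hidden influences}\label{pilot}
We now wish to establish the following.
\begin{result}{A}
For the symmetric SQUID with $r=1$, every pairwise system is non-contextual. A single macrorealist model with faithful measurements supplies the joint distributions for all of them.
\end{result}
Checking the known cyclic inequalities would not suffice, since a system can be contextual although none of its cyclic subsystems is (Dzhafarov, Kujala and Cervantes 2020). We shall instead write down the model.

The pilot wave passes through a flux eigenstate at intervals of $\frac\pi2$. Let $q=\pm1$ be the eigenvalue at the latest such passage, and $\sigma\in[0,\frac\pi2)$ the time elapsed since. Initially $q=1$ and $\sigma=0$. There is one hidden variable $u$, initially uniform on $(0,1)$ and constant between measurements. The flux is
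\be
 q\quad\text{if } u>\sin^2\sigma \ ,\qquad\qquad -q\quad\text{if } u<\sin^2\sigma \ .
 \label{guidance}
\ee
(Boundary values of $u$ have probability zero and will be ignored.) Thus the flux tunnels once in each half-period, at the moment when a fraction $u$ of the probability has crossed the barrier.

A measurement returns the current value of the flux. It restarts the effective pilot wave in the corresponding eigenstate, so that $q$ becomes the result and $\sigma$ becomes $0$, and it replaces $u$ by
\be
 u'=\frac{u-\sin^2\sigma}{\cos^2\sigma}\quad\text{if } u>\sin^2\sigma \ ,\qquad
 u'=\frac{u}{\sin^2\sigma}\quad\text{if } u<\sin^2\sigma \ .
 \label{update}
\ee
The flux is the same just before and just after, so the measurement is faithful. Conditional on either result, $u'$ is again uniform. A further measurement after a time $\tau$ hence gives the opposite result with probability $\sin^2\tau$, and by induction the model reproduces the quantum statistics in every context.\footnote{The free motion (\ref{guidance}) is that of the spin model of Kochen and Specker (1967), restricted to a great circle; see Maroney and Timpson (2014) for its bearing on macrorealism. Montina (2012) gives a related model that is minimally invasive in a different sense, namely that a measurement resets only one bit. The rescaling (\ref{update}) is the standard way of reusing a uniform random number. What we add is the nesting property proved below.}

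Let $X(t)$ be the flux at $t$ if no measurement has been made, and $Y(s,t)$ the flux at $t$ after a single measurement at $s$. Both are functions of the initial $u$. We assign $X(t)$ to the context $\{t\}$, and the pair $X(s),Y(s,t)$ to the context $\{s,t\}$. Since $X(t)=Y(0,t)$, it remains to show that for fixed $t$ the sets
\be
 A_s:=\{u: Y(s,t)=1\}
\ee
are nested.

We have $Y(s,t+\frac\pi2)=-Y(s,t)$, and we use this identity to define $Y(s,t)$ also for $t<s$. Postponing the measurement by $\frac\pi2$ reverses its result and leaves $u'$ unchanged. Hence $Y(s+\frac\pi2,t+\frac\pi2)=-Y(s,t)$, and so $Y(s+\frac\pi2,t)=Y(s,t)$. As the complements of nested sets are nested, we may assume that $s,t\in[0,\frac\pi2)$. The result at $s$ is then $+1$ if and only if $u>\sin^2s$, and there are two cases.

(i) If $s\leq t$, then $Y(s,t)$ equals the result at $s$ if and only if $u'>\sin^2(t-s)$. By (\ref{update}),
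\begin{align}
 A_s&=\big(0,\ \sin^2s\,\sin^2(t-s)\big)\cup\big(1-\cos^2s\,\cos^2(t-s),\ 1\big) \nonumber\\
    &=\big(0,\ \tfrac14(x-\cos t)^2\big)\cup\big(1-\tfrac14(x+\cos t)^2,\ 1\big) \ ,
\end{align}
where $x:=\cos(2s-t)\geq\cos t$. Both intervals grow with $x$, and for $x=\cos t$ their union is $A_0=(\sin^2t,1)$.

(ii) If $s>t$, then $Y(s,t)=-Y(s,t+\frac\pi2)$ equals the result at $s$ if and only if $u'<\cos^2(s-t)$. Now
\begin{align}
 A_s&=\big(\sin^2s\,\cos^2(s-t),\ 1-\cos^2s\,\sin^2(s-t)\big) \nonumber\\
    &=\big(\tfrac14(y+\sin t)^2,\ 1-\tfrac14(y-\sin t)^2\big) \ ,
\end{align}
where $y:=\sin(2s-t)\geq\sin t$. This interval shrinks as $y$ grows, and for $y=\sin t$ it is $A_0$.

The sets of the first kind are thus nested and contain $A_0$, while those of the second kind are nested and contained in $A_0$. This proves (A). In particular,
\be
 \Pr\big(Y(s,t)\neq X(t)\big)=|p_s(t)-p(t)|\qquad\text{for all } s<t \ ,
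 \label{minimal}
\ee
so that a measurement alters the later flux as rarely as any model of the quantum predictions could allow.

Conversely, (\ref{minimal}) determines the free dynamics. Indeed, take any jointly distributed variables $X(t)$ and $Y(s,t)$ that satisfy (\ref{minimal}) and give each pair $X(s),Y(s,t)$ its quantum distribution. By (\ref{squid}),
\be
 \Pr\big(X(s)\neq X(s+\epsilon)\big)\leq\sin^2\epsilon+\tfrac12|\sin2s\,\sin2\epsilon| \ .
\ee
Summing over ever finer subdivisions of $[s,t]\subset[0,\frac\pi2]$ yields
\be
 \Pr\big(X(s)\neq X(t)\big)\leq\int_s^t\sin2\xi\,d\xi=p(s)-p(t) \ ,
\ee
which is possible only if $X(s)\geq X(t)$ almost surely. Moreover, by (\ref{squid}) there is no signalling across a half-period, so almost surely
\be
 X(s+\tfrac\pi2)=Y(s,s+\tfrac\pi2)=-X(s) \ .
 \label{anti}
\ee
Together with $p(t)$, these two facts fix all finite-dimensional distributions of $X$ to be those given by (\ref{guidance}).

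Bell's process also jumps only in the direction of the current, but it cannot satisfy (\ref{anti}). Since $X(\frac\pi2)=-1$ with certainty, any Markovian dynamics for the flux makes $X(\frac\pi4)$ and $X(\frac{3\pi}4)$ independent. A faithful measurement at $\frac\pi4$ then alters the flux at $\frac{3\pi}4$ with probability $\frac12$, although it produces no signal. For $r=1$, these hidden influences are an artefact of the Markov assumption.

\section{Contextuality and visibility}\label{visibility}
For all other states hidden influences are unavoidable, and we can say to what extent.
\begin{result}{B}
For the symmetric SQUID in any state of visibility $r$,
\be
 \sup_{\text{\rm pairwise systems}}\CF=1-r \ ,\qquad
 \max_{\text{\rm triangles}}\CF=\frac{(1-r)^2}{2(2-r)} \ .
 \label{B}
\ee
\end{result}

Fix a pairwise system, and let $\nu$ be the joint distribution provided by (A) for visibility $1$. We claim that $r\nu$ is admissible for visibility $r$. Condition (a) holds because the statistics are a mixture, with weights $r$ and $1-r$, of those for visibilities $1$ and $0$. As for (b), let $\nu_t$ be the marginal of $\nu$ at time $t$, and let $\kappa$ be the distribution under which all the variables at $t$ equal one and the same fair coin. Then $r\nu_t+(1-r)\kappa$ gives each variable its correct distribution, and retains all the inclusions that hold under $\nu_t$. It is therefore the multimaximal coupling, and it dominates $r\nu_t$. Hence $\CF\leq1-r$.

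For the converse, take $n=N+1$ times $t_k=(k-1)\frac{\pi}{2N}$. By (\ref{squid}) we have $f(t_1,t_n)=1$ and $p_{t_1}(t_n)=p(t_n)$, so that
\be
 \Delta_0=\frac r2\sin\frac\pi N\sum_{j=0}^{N-1}\sin\frac{j\pi}N=r\cos^2\frac\pi{2N} \ .
\ee
Now (\ref{chain}) gives
\be
 \CF\geq1-N\sin^2\frac\pi{2N}-r\cos^2\frac\pi{2N}\geq1-r-\frac{\pi^2}{4N} \ ,
\ee
and the first half of (\ref{B}) follows.

For a triangle, set $\alpha:=2(t_2-t_1)$, $\beta:=2(t_3-t_2)$ and $\eta:=2t_1$. From (\ref{squid}) and the addition formulas,
\begin{align}
 S-1&=\max_{a,b=\pm1}\big[ab\sin\alpha\sin\beta-(1-a\cos\alpha)(1-b\cos\beta)\big] \ , \label{S}\\
 2\Delta_0&=r|\sin\alpha|\big(|\sin\eta|+|\sin(\beta-\eta)|\big)\geq r|\sin\alpha\sin\beta| \ . \label{D3}
\end{align}
Write $w:=1-r$ and $M:=w^2/(1+w)$, and for the maximising signs put $x:=1-b\cos\beta$, so that $\sin^2\beta=x(2-x)$. By the Cauchy--Schwarz inequality,
\begin{align}
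 S-1-2\Delta_0&\leq w\sqrt{x(2-x)}\,|\sin\alpha|+ax\cos\alpha-x \nonumber\\
 &\leq\sqrt{w^2x(2-x)+x^2}-x\ \leq\ M \ .
\end{align}
The last step holds because $(x+M)^2-x^2-w^2x(2-x)=(wx-M)^2$. The value $M$ is attained for $\eta=0$ and $\alpha=\beta=\arccos\frac1{1+w}$. By (\ref{exact}), this proves the second half of (\ref{B}).\footnote{For $r=1$ these times coincide, but then every triangle has $\CF=0$. For $\alpha=\beta=\frac{2\pi}3$, equation (\ref{D3}) gives the range $\frac38r\leq\Delta_0\leq\frac34r$, which for $r=1$ is the one Bacciagaluppi finds. Since $S=\frac32$ there, this spacing can reveal contextuality only if $r<\frac23$.}

\section{Biased wells and many levels}\label{generic}
We return to arbitrary $d$, $H$ and $Q$. Call a state {\em three-time contextual\/} if the right-hand side of (\ref{chain}) is positive for some triangle, so that Dzhafarov and Kujala's inequality is violated.
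\begin{result}{C}
If $[H,Q]\neq0$, every state of full rank and almost every pure state is three-time contextual. For any $Q$ and Lebesgue-almost every $H$, all states are three-time contextual, and there is a single pairwise system that is contextual in all states.
\end{result}

The argument uses the quadratic short-time behaviour familiar from the Zeno effect (Misra and Sudarshan 1977). By (\ref{fpm}),
\be
 f_\pm(s,t)=(t-s)^2g_\pm(s,t-s) \ ,
 \label{quadratic}
\ee
where the $g_\pm$ are real-analytic and
\be
 g_\pm(s,0)=\Gamma_\pm(s):=\Tr\big[\rho(s)P_\pm HP_\mp HP_\pm\big]\geq0 \ .
\ee
Call a time $s$ {\em critical\/} if $p'(s)=0$. We claim that {\em a state is three-time contextual if $\Gamma_+$ and $\Gamma_-$ are both positive at some critical time}.

Indeed, let $s$ be such a time. By (\ref{quadratic}),
\be
 D_\pm:=-\frac{\partial f_\pm}{\partial s}(s,t)\Big|_{t=s+\tau}=2\tau\Gamma_\pm(s)+O(\tau^2) \ ,
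\ee
so we can fix $\tau>0$ such that both $D_\pm$ are positive. Take $t_1=s$, $t_2=s+\epsilon$ and $t_3=s+\tau$. Using (\ref{ps}) and $p'(s)=0$, we see that $f(t_1,t_2)$ and $p_{t_1}(t_2)-p(t_2)$ are $O(\epsilon^2)$, while
\begin{align}
 f(t_1,t_3)-f(t_2,t_3)&=\epsilon(D_++D_-)+O(\epsilon^2) \ ,\\
 p_{t_2}(t_3)-p_{t_1}(t_3)&=\epsilon(D_+-D_-)+O(\epsilon^2) \ .
\end{align}
The two directions of tunnelling thus add in the violation and subtract in the signalling. The right-hand side of (\ref{chain}) is $2\epsilon\min\{D_+,D_-\}+O(\epsilon^2)$, which is positive for small $\epsilon$, as claimed.

Critical times always exist. In fact, either $p$ is constant or $p'$ takes both signs on $(0,\infty)$, because a trigonometric polynomial that is monotonic on a half-line converges, and is therefore constant.

Now suppose that $[H,Q]\neq0$, so that both operators $P_\mp HP_\pm$ are non-zero. If $\rho$ has full rank, the $\Gamma_\pm$ are positive at all times. For a pure state $\psi$, one of them can vanish at some time only if $\psi$ lies in
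\be
 \bigcup_{t\in\mathbb R}e^{iHt}\ker(P_\mp HP_\pm)
\ee
for one of the two signs. Each of these cones is a smooth image of a real vector space of dimension at most $2d-1$. It thus has measure zero in $\mathbb C^d$, and meets the unit sphere in a null set. This proves the first part of (C).

For the second part, let $E_j$ and $\ket j$ be the eigenvalues and eigenvectors of $H$, and consider two conditions.

(G1) The differences $E_2-E_1,\dots,E_d-E_1$ are linearly independent over the rationals.

(G2) There are vectors $v_\pm$ in the range of $P_\pm HP_\mp$ such that no $\ip{v_\pm}j$ vanishes and the $d$ ratios $|\ip{v_+}j|/|\ip{v_-}j|$ are all different.

These hold for almost every $H$. To see this, write $H=U\operatorname{diag}(E)U^\dagger$. Lebesgue measure on the Hermitian matrices is the image of a measure with a density on the connected manifold $\mathrm U(d)\times\mathbb R^d$, so it is enough to argue there. Condition (G1) fails only on countably many hyperplanes in $\mathbb R^d$. For (G2), fix unit vectors $e_\pm$ in the ranges of $P_\pm$, and take $v_-=P_-He_+$ and $v_+=P_+Hv_-$. We need the finitely many real-analytic functions
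\be
 |\ip{v_\pm}j|^2 \ ,\qquad |\ip{v_+}j\ip{v_-}k|^2-|\ip{v_+}k\ip{v_-}j|^2\quad(j\neq k)
 \label{analytic}
\ee
to be non-zero. Given $j\neq k$, choose $E_j\neq E_k$ and
\be
 \ket j=\cos\chi\,e_++\sin\chi\,e_- \ ,\qquad \ket k=-\sin\chi\,e_++\cos\chi\,e_- \ ,
 \label{biased}
\ee
with $0<\chi<\frac\pi4$. Then $v_\pm$ are non-zero multiples of $e_\pm$, and the functions (\ref{analytic}) for these indices do not vanish. So none of the functions vanishes identically, and their zero sets are null.

Assume (G1) and (G2), and let $\rho$ be any state. If $\psi$ belongs to the support of $\rho$, then $\Gamma_\pm(t)=0$ implies $P_\mp HP_\pm e^{-iHt}\psi=0$, and hence the vanishing of
\be
 z_\pm(t):=\bra{v_\pm}e^{-iHt}\ket\psi=\sum_j\ip{v_\pm}j\ip j\psi\,e^{-iE_jt} \ .
\ee
It therefore suffices to find one such $\psi$, and one critical time of $\rho$, for which neither $z_+$ nor $z_-$ vanishes. We distinguish three cases.

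(i) {\em The support contains an energy eigenvector.} For this $\psi$ the $z_\pm$ never vanish, and any critical time will do.

(ii) {\em Every non-zero vector in the support has exactly two energy components.} A generic vector in the support has every component that any of them has, so the support lies in the span of two eigenvectors. Since it contains neither of them, $\rho$ is pure. Now $p$ is a constant plus a (possibly vanishing) sinusoid, and there are two critical times between which the relative phase of the two components changes by $\pi$. The function $z_+$ can vanish at no more than one of these times, and only if its two terms have equal modulus. The same is true of $z_-$. By (G2), the moduli cannot be equal in both $z_+$ and $z_-$. Hence at least one of the two times is as required.

(iii) {\em The support contains a vector $\psi$ with at least three energy components.} The $z_\pm$ are non-zero trigonometric polynomials, so their zeros are isolated, and if $p$ is constant we are done. Otherwise choose a closed interval $I\subset(0,\infty)$ at whose ends $p'$ has strictly opposite signs.

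For $\theta$ in the $d$-torus, let $W_\theta:=\sum_je^{i\theta_j}\ket j\bra j$. Call $\theta$ {\em good\/} if, after $W_\theta$ is applied to $\rho$ and $\psi$, the signs of $p'$ at the ends of $I$ are still strictly opposite and the $z_\pm$ have no zeros in $I$. The good points form an open set, invariant under a common shift of all the phases. To see that it is not empty, consider
\be
 Z_\pm:=\Big\{\theta:\ \sum_j\ip{v_\pm}j\ip j\psi\,e^{i\theta_j}=0\Big\} \ .
\ee
Where two terms of the sum are linearly independent over $\mathbb R$, the sum is a submersion into $\mathbb C$, and $Z_\pm$ is a submanifold of dimension $d-2$. The points at which all terms are collinear form finitely many tori of dimension at most $d-2$, since at least three terms are non-zero. The set of $\theta$ for which one of the $z_\pm$ has a zero at any time, namely $(Z_+\cup Z_-)+\mathbb R\,(E_1,\dots,E_d)$, is therefore null. So almost all $\theta$ near $0$ are good.

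By (G1) and Kronecker's theorem, the points $-T(E_1,\dots,E_d)$ with $T>0$ are dense in the torus up to a common shift. One of them is thus good, and for it $W_\theta=e^{-iHT}$. For the original state, the interval $T+I$ then contains a critical time and no zero of the $z_\pm$.

Every state is thus three-time contextual. Finally, for each triangle the states that make the right-hand side of (\ref{chain}) positive form an open set. Finitely many of these sets cover the compact state space, and the union of the corresponding triangles is contextual in every state. This completes the proof of (C).

For two levels we now have a full classification. If $\bra{\psi_R}H\ket{\psi_L}\neq0$ and the two diagonal elements of $H$ differ, the eigenvectors have the form (\ref{biased}) up to phases and labelling, so (G1) and (G2) hold. If the diagonal elements agree, (A) and (B) apply. Thus {\em a tunnelling two-level system is non-contextual in all pairwise experiments if and only if the well is symmetric and $r=1$, and in every other case it is three-time contextual}. The slightest bias makes even the initial state $\ket{\psi_R}$ contextual.\footnote{This does not conflict with Emary (2017), since our first measurement comes after the preparation, at a time when its result is uncertain.}

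\section{Longer runs of measurements}\label{longer}
Bacciagaluppi (2015, footnote 17) observes that the original inequality can also be tested with the contexts $\{t_1,t_3\}$ and $\{t_1,t_2,t_3\}$. He suggests that this is inequivalent to the usual test once signalling is discounted, and leaves the matter for further analysis.\footnote{The comparison of these two contexts is also one of the no-signalling conditions of Clemente and Kofler (2015). Contextuality requires more than the failure of that condition.}

Let two contexts $c$ and $c'$ share times $s<t$, and let them agree on the distribution of the result at $s$. The argument for (\ref{chain}), applied to the loop of four variables, gives
\begin{multline}
 \CF\geq\big|\Pr(Q^c_s\neq Q^c_t)-\Pr(Q^{c'}_s\neq Q^{c'}_t)\big|\\
 -\big|\Pr(Q^c_t=1)-\Pr(Q^{c'}_t=1)\big| \ .
 \label{two}
\end{multline}
For the symmetric SQUID, the product of the results at $t_1$ and $t_3$ has mean $\cos(\alpha+\beta)$ without the intermediate measurement and $\cos\alpha\cos\beta$ with it. The means at $t_3$ are these numbers multiplied by $r\cos\eta$. Hence
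\be
 \CF\geq\tfrac12|\sin\alpha\sin\beta|\,\big(1-r|\cos\eta|\big) \ .
\ee
The two tests are thus indeed inequivalent. For $r=1$ and $\alpha=\beta=\frac{2\pi}3$ the usual one is never contextual, whereas the new one is contextual whenever the first result is uncertain.

One can go further. Take $s=\frac\pi4$ and $t=\frac{3\pi}4$, and compare $\{s,t\}$ with the context that divides $[s,t]$ into $N$ equal steps. All single results have mean zero, and (\ref{two}) gives $\CF\geq\frac12(1+\cos^N\frac\pi N)$, which tends to $1$ for every state. The restriction to pairwise systems in (A) and (B) is therefore essential.

Without that restriction, the general case has a simple answer. Call a state {\em frozen\/} if $\Gamma_+(t)=\Gamma_-(t)=0$ for all $t\geq0$.
\begin{result}{D}
For any $d$, $H$, $Q$ and state, the following are equivalent: the state is not frozen; an original Leggett--Garg inequality is violated at some times; some system is contextual; some system of two contexts, involving four times in all, is contextual.
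\end{result}

If the state is frozen, then $HP_\pm\psi(t)=P_\pm H\psi(t)$ for every $\psi$ in its support, so that $P_\pm\psi(t)$ separately solve the Schr\"odinger equation. All results in any context then agree, and their distribution is independent of time. There is neither a violation nor contextuality.

Otherwise, suppose without loss of generality that $\Gamma_-(t_0)>0$. For the times $t_0$, $t_0+\tau$ and $t_0+2\tau$, equation (\ref{quadratic}) shows that the probability of a change over the long step exceeds the sum of those over the short steps by $2\tau^2(\Gamma_+(t_0)+\Gamma_-(t_0))+O(\tau^3)$. This is the familiar short-time violation of the original inequality (cf.\ Kofler and Brukner 2008).

To obtain contextuality, let both contexts begin with a measurement at $t_0$. Averaged over its results, this leaves the state $P_+\rho(t_0)P_++P_-\rho(t_0)P_-$, whose coefficients we denote by $\tilde\Gamma_\pm$. With $B:=P_+HP_-$,
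\begin{align}
 \tilde\Gamma_-(t_0+\epsilon)&=\Gamma_-(t_0)+O(\epsilon) \ ,\\
 \tilde\Gamma_+(t_0+\epsilon)&\geq\Tr\big[B^\dagger e^{-iH\epsilon}P_-\rho(t_0)P_-e^{iH\epsilon}B\big] \nonumber\\
 &=\epsilon^2\Tr\big[B^\dagger B\rho(t_0)B^\dagger B\big]+O(\epsilon^3) \ .
\end{align}
The last trace is positive, because $\Tr[B\rho(t_0)B^\dagger]=\Gamma_-(t_0)>0$ and $B^\dagger B$ has the same kernel as $B$. We can thus fix a time $t_1>t_0$ at which both $\tilde\Gamma_\pm$ are positive.

Now compare the contexts $\{t_0,t_1,t_1+2\tau\}$ and $\{t_0,t_1,t_1+\tau,t_1+2\tau\}$. In the first, the probability of $\pm1$ at $t_1$ and $\mp1$ at $t_1+2\tau$ is $4\tau^2\tilde\Gamma_\pm(t_1)+O(\tau^3)$. In the second it is $2\tau^2\tilde\Gamma_\pm(t_1)+O(\tau^3)$, since the change can occur in either step. So (\ref{two}) gives
\be
 \CF\geq4\tau^2\min\{\tilde\Gamma_+(t_1),\tilde\Gamma_-(t_1)\}+O(\tau^3) \ ,
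\ee
which is positive for small $\tau$. This proves (D).

\section{An analogy, and Schr\"odinger's SQUID revisited}\label{analogy}
Bacciagaluppi ends with a SQUID that is entangled with a probe, so that its mixed state cannot express ignorance. For the state
\be
 \sqrt\lambda\,\ket{\psi_R}\ket0+\sqrt{1-\lambda}\,\ket{\psi_L}\ket1
 \label{cat}
\ee
the visibility is $|2\lambda-1|$, and by (B) this is the non-contextual fraction of the two-time statistics of the SQUID. The same number is known from non-locality. Portmann, Branciard and Gisin (2012) have shown that $|2\lambda-1|$ is the local content of (\ref{cat}), in the sense of Elitzur, Popescu and Rohrlich (1992).\footnote{Our strategy for (B), which matches an explicit model against a chained inequality, follows that literature; see also Barrett, Kent and Pironio (2006) and Scarani (2008). For $r=0$ there is no signalling, and the first half of (B) is just the temporal form of the known result for the singlet.}

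The analogy is only partial, because in the temporal case neither entanglement nor mixing is needed. The ground state of an isolated symmetric SQUID is pure, yet it has $r=0$ and is maximally contextual. What separates Bacciagaluppi's two examples is the coherence between the energy eigenstates.

None of this tells against macroscopic realism. Starting the model of Section~\ref{pilot} with $q=\pm1$, with probabilities $\frac12(1\pm r)$, reproduces the flux statistics of any state of the symmetric SQUID. A measurement then pushes the two sub-ensembles in opposite directions, much as in Bacciagaluppi's account of how signalling is washed out. Our results show that, for the two-time experiments on a tunnelling two-level system, such cancellation can be avoided only in the symmetric well at full visibility. We have not determined the exact contextual fraction for a biased well. Nor, for $d\geq3$, have we described the exceptional states that may remain pairwise non-contextual under non-generic Hamiltonians.

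{\small

\section*{\normalsize References}
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abramsky, S., Barbosa, R. S., and Mansfield, S. (2017), `Contextual Fraction as a Measure of Contextuality', {\em Physical Review Letters\/} {\bf 119}, 050504.

Bacciagaluppi, G. (2015), `Leggett--Garg Inequalities, Pilot Waves and Contextuality', {\em International Journal of Quantum Foundations\/} {\bf 1}, 1--17, \url{https://arxiv.org/abs/1409.4104}.

Barrett, J., Kent, A., and Pironio, S. (2006), `Maximally Nonlocal and Monogamous Quantum Correlations', {\em Physical Review Letters\/} {\bf 97}, 170409.

Bell, J. S. (1986), `Beables for Quantum Field Theory', {\em Physics Reports\/} {\bf 137}, 49--54.

Cervantes, V. H. (2023), `A Note on the Relation between the Contextual Fraction and CNT$_2$', {\em Journal of Mathematical Psychology\/} {\bf 112}, 102726, \url{https://arxiv.org/abs/2110.07113}.

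Clemente, L., and Kofler, J. (2015), `Necessary and Sufficient Conditions for Macroscopic Realism from Quantum Mechanics', {\em Physical Review\/} {\bf A 91}, 062103.

Dzhafarov, E. N. (2019), `The Contextuality-by-Default View of the Sheaf-Theoretic Approach to Contextuality', \url{https://arxiv.org/abs/1906.02718}.

Dzhafarov, E. N., and Kujala, J. V. (2014), `Generalizing Bell-type and Leggett--Garg-type Inequalities to Systems with Signaling', \url{https://arxiv.org/abs/1407.2886}.

Dzhafarov, E. N., and Kujala, J. V. (2017), `Contextuality-by-Default 2.0: Systems with Binary Random Variables', {\em Lecture Notes in Computer Science\/} {\bf 10106}, 16--32.

Dzhafarov, E. N., Kujala, J. V., and Cervantes, V. H. (2020), `Contextuality and Noncontextuality Measures and Generalized Bell Inequalities for Cyclic Systems', {\em Physical Review\/} {\bf A 101}, 042119, \url{https://arxiv.org/abs/1907.03328}.

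Elitzur, A. C., Popescu, S., and Rohrlich, D. (1992), `Quantum Nonlocality for Each Pair in an Ensemble', {\em Physics Letters\/} {\bf A 162}, 25--28.

Emary, C. (2017), `Ambiguous Measurements, Signalling and Violations of Leggett--Garg Inequalities', {\em Physical Review\/} {\bf A 96}, 042102, \url{https://arxiv.org/abs/1703.09547}.

Jones, M. (2019), `Relating Causal and Probabilistic Approaches to Contextuality', {\em Philosophical Transactions of the Royal Society\/} {\bf A 377}, 20190133, \url{https://arxiv.org/abs/1906.02716}.

Kochen, S., and Specker, E. P. (1967), `The Problem of Hidden Variables in Quantum Mechanics', {\em Journal of Mathematics and Mechanics\/} {\bf 17}, 59--87.

Kofler, J., and Brukner, \v{C}. (2008), `Conditions for Quantum Violation of Macroscopic Realism', {\em Physical Review Letters\/} {\bf 101}, 090403.

Kofler, J., and Brukner, \v{C}. (2013), `Condition for Macroscopic Realism beyond the Leggett--Garg Inequalities', {\em Physical Review\/} {\bf A 87}, 052115.

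Kujala, J. V., and Dzhafarov, E. N. (2016), `Proof of a Conjecture on Contextuality in Cyclic Systems with Binary Variables', {\em Foundations of Physics\/} {\bf 46}, 282--299.

Kujala, J. V., Dzhafarov, E. N., and Larsson, J.-\AA. (2015), `Necessary and Sufficient Conditions for an Extended Noncontextuality in a Broad Class of Quantum Mechanical Systems', {\em Physical Review Letters\/} {\bf 115}, 150401.

Leggett, A. J., and Garg, A. (1985), `Quantum Mechanics versus Macroscopic Realism: Is the Flux There when Nobody Looks?', {\em Physical Review Letters\/} {\bf 54}, 857--860.

Maroney, O. J. E., and Timpson, C. G. (2014), `Quantum- vs.\ Macro-Realism: What does the Leggett--Garg Inequality Actually Test?', \url{https://arxiv.org/abs/1412.6139}.

Misra, B., and Sudarshan, E. C. G. (1977), `The Zeno's Paradox in Quantum Theory', {\em Journal of Mathematical Physics\/} {\bf 18}, 756--763.

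Montina, A. (2012), `Dynamics of a Qubit as a Classical Stochastic Process with Time-Correlated Noise: Minimal Measurement Invasiveness', {\em Physical Review Letters\/} {\bf 108}, 160501.

Portmann, S., Branciard, C., and Gisin, N. (2012), `Local Content of All Pure Two-Qubit States', {\em Physical Review\/} {\bf A 86}, 012104, \url{https://arxiv.org/abs/1204.2982}.

Scarani, V. (2008), `Local and Nonlocal Content of Bipartite Qubit and Qutrit Correlations', {\em Physical Review\/} {\bf A 77}, 042112, \url{https://arxiv.org/abs/0712.2307}.

}

\end{document}
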